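\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}

\DeclareMathOperator{\ir}{Irr}
\DeclareMathOperator{\rev}{rev}
\newcommand{\ba}{{\bm a}}
\newcommand{\bb}{{\bm b}}
\newcommand{\be}{{\bm e}}
\newcommand{\bt}{{\bm t}}
\newcommand{\bu}{{\bm u}}
\newcommand{\bv}{{\bm v}}
\newcommand{\bw}{{\bm w}}
\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}
\newcommand{\bz}{{\bm z}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Simple low-redundancy codes for short duplications and multiple edits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Data stored in DNA can suffer tandem duplications as well as edits, that is, insertions, deletions, and substitutions. Tang, Wang, Lou, Gabrys, and Farnoud proved that, for constant $p$ and alphabet size $q\ge4$, any number of duplications of length at most $3$ and up to $p$ edits can be corrected with polynomial-time encoding and decoding, using $8p(1+o(1))\log_q N$ more redundant symbols than the duplication-correcting code of Jain et al.\ of the same length $N$. We give a short proof of this theorem. It rests on one observation: appending an arbitrary string to an irreducible string and then removing all duplications can disturb only the last three symbols of the irreducible string. As a result, a codeword can be the plain concatenation of the data and a protected label, and no automata, buffers, markers, MDS codes, or deletion-correcting codes are needed. With a recent hashing method, the same proof lowers the extra redundancy to $2p\log_q N+O(\log\log N)$. It also covers $q=3$.
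\end{abstract}

\section{Introduction}

DNA is a dense and durable medium for data storage, but the strings that are read from it often differ from those that were written~\cite{yazdi}. This paper concerns two kinds of errors that may occur together and in any order. An \emph{edit} inserts, deletes, or substitutes one symbol. A \emph{(tandem) duplication} replaces a substring $\bv$ by $\bv\bv$, as in $\mathsf{GATC}\to\mathsf{GAT\underline{AT}C}$, and is \emph{short} if $|\bv|\le3$.

Jain et al.~\cite{jain} showed that undoing short duplications in any order leads to the same \emph{irreducible} string, called the root. This gives a code $\cC^D_N$ of length $N$ that corrects any number of them. Its asymptotic rate is $\log 2.6590$ for $q=4$~\cite{chee}. Tang and Farnoud~\cite{tangfarnoud} constructed codes that also correct one edit. The work closest to ours is that of Tang et al.~\cite{tang}, which handles any constant number $p$ of edits for $q\ge4$, with polynomial-time encoding and decoding. The redundancy of their codes exceeds that of $\cC^D_N$ by at most $8p(1+o(1))\log_qN$ symbols. The coefficient $8p$ becomes $4p$ if an error-free side channel is available, and $2p$ in their non-constructive Gilbert--Varshamov (GV) bound.

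The proof in~\cite{tang} appends to an irreducible string a label obtained by syndrome compression~\cite{sima}, and it meets three difficulties. First, an edited symbol may be copied many times, so its effect on the root must be controlled. This is done with a theorem from~\cite{tangfarnoud} and an analysis of a finite automaton. Second, the codeword is required to be irreducible, which calls for a buffer whose existence for small $q$ is checked by computer. Third, the label must itself be protected, for which markers, colored blocks, and MDS codes are used.

We keep the layout of data followed by a protected label, and the idea of decoding from a prefix of the root, both from~\cite{tang}. The new ingredient is Lemma~\ref{lem:prefix}: if $\bx$ is irreducible, then the root of $\bx\by$ starts with all but the last three symbols of $\bx$, whatever $\by$ is. Applied on both sides of an edit, this lemma settles the first difficulty in a few lines. It removes the second, since two irreducible strings can be written side by side even if their concatenation is reducible. It also lets us treat the label as the mirror image of the data, so that a greedy code of logarithmic length suffices for the third.

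The coding tools that we combine with this lemma are known. Li, Gabrys, and Farnoud~\cite{li} replaced syndrome compression with labels based on graph coloring. The hash function used here, the idea of letting its seed carry information (\emph{seed recycling}), and the greedy protection of the label appear in the work of Bui et al.~\cite{bui}; see also the concurrent work of Xie and Chen~\cite{xie}. These two papers and~\cite{gabrys} reach the leading term of the GV bound for a constant number of edits in the absence of duplications. We prove the few facts that we need from this line of work, so that the uniqueness of the root is the only nontrivial result we quote.

Our main result, given by Theorems~\ref{thm:correct}, \ref{thm:redundancy}, and~\ref{thm:time}, is the following. For constants $q\ge3$ and $p\ge1$ and every sufficiently large $N$, there is a code of length $N$, with deterministic polynomial-time encoding and decoding, that corrects any number of short duplications and at most $p$ edits, and whose redundancy exceeds that of $\cC^D_N$ by at most
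\[
2p\log_qN+O(\log\log N)
\]
symbols. This implies the theorem of~\cite{tang} and attains the leading term of their GV bound. Seed recycling is needed only for the improved coefficient.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:channel} determines how the errors act on roots. Section~\ref{sec:code} constructs the code and analyzes its redundancy and complexity, and Section~\ref{sec:conclusion} closes the paper.

\section{Notation and Preliminaries}\label{sec:prelim}

The integers $q\ge3$ and $p\ge1$ are fixed, and implied constants may depend on them. Strings are over $\Sigma_q=\{0,\dots,q-1\}$ and are set in bold. The string $\bx$ has symbols $x_1,x_2,\dots$, length $|\bx|$, and reversal $\rev(\bx)$. We write $\bx^-$ for $\bx$ without its last three symbols, which is the empty string if $|\bx|\le3$. The size of a set $S$ is $\|S\|$, and $\log$ means $\log_2$. A code $\cC\subseteq\Sigma_q^N$ has redundancy $N-\log_q\|\cC\|$ and rate $\frac1N\log\|\cC\|$.

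From now on all duplications are short. A \emph{repeat} is a substring $\bv\bv$ with $1\le|\bv|\le3$, and a \emph{deduplication} deletes the second half of a repeat. A string with no repeat is \emph{irreducible}. Let $\ir_q(n)$ be the set of irreducible strings of length $n$, and let $I(n)=\|\ir_q(n)\|$.

\begin{theorem}[\cite{jain}]\label{thm:root}
For every string $\bw$, exactly one irreducible string can be obtained from $\bw$ by deduplications.
\end{theorem}

This string is the \emph{root} $R(\bw)$. By uniqueness, the root of a string does not change under a duplication, or when a substring is replaced by its own root. Also, $R(\rev(\bw))=\rev(R(\bw))$. The code $\cC^D_N$ of~\cite{jain} pads each irreducible string of length at most $N$ with copies of its last symbol, so $\|\cC^D_N\|=\sum_{i=1}^NI(i)$.

Finally, $\cD^{\le p}(\bx)$ denotes the set of channel outputs for the input $\bx$, that is, the strings obtained from $\bx$ by any number of duplications and at most $p$ edits, in any order.

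\section{Roots under short duplication and edit errors}\label{sec:channel}

In this section, we show that if the channel input starts with an irreducible string $\bx$, then the beginning of the root of the output lies in a small set determined by $\bx$. We first identify positions that deduplications cannot remove.

\begin{definition}
Position $i$ of $\bx$ has \emph{lag} $j$ if $j<i$ and $x_i=x_{i-j}$. It is \emph{fresh} if it has none of the lags $1,2,3$.
\end{definition}

Note that the second half of a repeat of length $2j$ is the same thing as $j$ consecutive positions of lag $j$.

\begin{lemma}\label{lem:fresh}
Among any four consecutive positions of an irreducible string, at least one is fresh.
\end{lemma}

\begin{IEEEproof}
Suppose none of $i,\dots,i+3$ is fresh. Lag $1$ does not occur, so each has lag $2$ or $3$. If some $k\in\{i,i+1,i+2\}$ has lag $2$, then $k+1$ cannot have lag $2$, which would give a repeat, nor lag $3$, which would give $x_{k+1}=x_{k-2}=x_k$. Hence $i,i+1,i+2$ all have lag $3$, which again gives a repeat.
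\end{IEEEproof}

\begin{lemma}\label{lem:prefix}
If $\bx$ is irreducible and $\by$ is any string, then $R(\bx\by)$ starts with $\bx^-$. By reversal, $R(\by\bx)$ ends with all but the first three symbols of $\bx$.
\end{lemma}

\begin{IEEEproof}
We may assume $|\bx|\ge4$. By Lemma~\ref{lem:fresh}, $\bx$ has a prefix $\bu$ with $|\bu|\ge|\bx|-3$ whose last position is fresh. Consider a repeat in any string that starts with $\bu$. Its second half cannot cover position $|\bu|$, which is fresh, and cannot end before that position, since $\bu$ is irreducible. So the second half lies to the right of $\bu$, and after its deletion the string still starts with $\bu$. Repeating this until no repeat is left shows that $R(\bx\by)$ starts with $\bu$.
\end{IEEEproof}

For example, the fresh positions of $\bx=012010$ are the first three, and $R(\bx\,12)=012=\bx^-$.

It follows that an edit changes the root only locally. A result of this form, with the constant $17$, was first proved in~\cite{tangfarnoud}.

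\begin{theorem}\label{thm:local}
If $\bw'$ is obtained from $\bw$ by at most one edit, then $R(\bw)=\bu\ba\bv$ and $R(\bw')=\bu\ba'\bv$ for some strings with $|\ba|,|\ba'|\le12$.
\end{theorem}

\begin{IEEEproof}
Write $\bw=\bx\be\by$ and $\bw'=\bx\be'\by$ with $|\be|,|\be'|\le1$. Replacing $\bx$ and $\by$ by their roots changes neither $R(\bw)$ nor $R(\bw')$, so assume that both are irreducible. Let $\bu=\bx^-$, and split $\by=\by'\bv$ with $|\by'|=\min\{8,|\by|\}$. By Lemma~\ref{lem:prefix},
\[
R(\bx\be\by')=\bu\ba,\qquad\text{where } |\ba|\le3+1+8=12 .
\]
We claim that $\bu\ba\bv$ is irreducible. This is clear if $\bv$ is empty. Otherwise $|\by'|=8$, and by the second part of Lemma~\ref{lem:prefix}, $\bu\ba$ ends with the last five symbols of $\by'$. A repeat has length at most six, so a repeat in $\bu\ba\bv$ would lie either within $\bu\ba$ or within these five symbols followed by $\bv$. The former string is a root and the latter is a substring of $\by$, so neither has a repeat.

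Thus $R(\bw)=R(\bu\ba\bv)=\bu\ba\bv$. As $\bu$ and $\bv$ do not depend on $\be$, the same argument applies to $\bw'$.
\end{IEEEproof}

The decoder will read a fixed number of symbols of the root. The next definition describes how a local change appears in such a window.

\begin{definition}\label{def:ball}
Let $n\ge15$. Strings $\bx,\by\in\Sigma_q^n$ are \emph{adjacent} if
\[
\bx=\bu\ba\bv\bb,\qquad\by=\bu\ba'\bv\bb'
\]
for some strings with $|\ba|,|\ba'|,|\bb|,|\bb'|\le15$. The \emph{ball} $B_j(\bx)\subseteq\Sigma_q^n$ consists of the strings that can be reached from $\bx$ in at most $j$ steps between adjacent strings.
\end{definition}

Adjacency is symmetric. Given $\bx$, an adjacent string is determined by $|\bu|$, $|\ba|$, $\ba'$, and $\bb'$, for which there are at most $(n+1)\cdot16\cdot q^{16}\cdot q^{16}$ choices. Since $\bx$ is adjacent to itself, it follows that
\begin{equation}\label{eq:ball}
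\|B_j(\bx)\|\le(\kappa n)^j,\qquad\text{where }\kappa=32q^{32}.
\end{equation}

For any string $\bw$, let $\pi_n(\bw)$ be the length-$n$ prefix of $R(\bw)0^n$. The zeros only serve as padding when the root is short.

\begin{theorem}\label{thm:window}
Let $n\ge15$, let $\bx\in\ir_q(n)$, and let $\by$ be any string. If $\bw\in\cD^{\le p}(\bx\by)$, then $\pi_n(\bw)\in B_p(\bx)$.
\end{theorem}

\begin{IEEEproof}
Let $\bw_0=\bx\by$. For $1\le i\le p$, let $\bw_i$ be the string immediately after the $i$th edit, or $\bw$ if there are fewer than $i$ edits. Set $\bz_0=\bx$ and $\bz_i=\pi_n(\bw_i)$ for $i\ge1$. Duplications preserve the root, so $\bz_p=\pi_n(\bw)$, and it suffices to show that $\bz_{i-1}$ and $\bz_i$ are adjacent for $1\le i\le p$.

Each $\bz_i^-$ is a prefix of $R(\bw_i)0^n$; for $i=0$ this is Lemma~\ref{lem:prefix}. By Theorem~\ref{thm:local}, we can write
\[
R(\bw_{i-1})0^n=\bu\ba\bv,\qquad R(\bw_i)0^n=\bu\ba'\bv,
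\]
with $|\ba|,|\ba'|\le12$ and $|\bv|\ge n$. If $|\bu|\ge n-15$, then $\bz_{i-1}$ and $\bz_i$ agree in their first $n-15$ symbols and so are adjacent. Otherwise, let $\bv_0$ be the prefix of $\bv$ of length $n-3-|\bu|-\max\{|\ba|,|\ba'|\}$, which is positive. Both $\bu\ba\bv_0$ and $\bu\ba'\bv_0$ have length between $n-15$ and $n-3$. They are therefore prefixes of $\bz_{i-1}$ and $\bz_i$, respectively, each followed by at most $15$ symbols, as required.
\end{IEEEproof}

\section{Low-redundancy codes}\label{sec:code}

A codeword will consist of an irreducible string $\bx$ followed by a short irreducible string, written backwards, that encodes a label of $\bx$. We begin with the estimates on $I(n)$ that are needed to choose the two lengths.

\begin{lemma}\label{lem:growth}
For $k,l\ge1$, we have $I(k+l)\le I(k)I(l)$, $I(k+1)\ge I(k)$, and $I(k+4)\ge2I(k)$. Consequently, $I(k)\ge2^{k/4}$ and $\|\cC^D_N\|\le8I(N)$.
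\end{lemma}

\begin{IEEEproof}
The first inequality holds because substrings of irreducible strings are irreducible. Appending a symbol $c$ to $\bx\in\ir_q(k)$ creates a repeat only if $c=x_k$, or if $c=x_{k+1-j}$ and position $k$ has lag $j\in\{2,3\}$. Position $k$ cannot have both lags, since adjacent symbols of $\bx$ differ. As $q\ge3$, at least one choice of $c$ keeps the string irreducible, and at least two do if position $k$ is fresh. This gives the second inequality. If we extend $\bx$ by four symbols in this way, then one of the positions $k,\dots,k+3$ is fresh by Lemma~\ref{lem:fresh}, so some step offers two choices. This gives the third. The two consequences follow from $I(1)\ge2$ and from $\sum_{i=1}^NI(i)\le4I(N)\sum_{j\ge0}2^{-j}$.
\end{IEEEproof}

Given the code length $N$, set
\[
\Delta=(\kappa N)^{2p},\qquad r=\lceil\log(4\Delta)\rceil,\qquad s=r+\lceil\log N\rceil .
\]
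Let $m$ be the least positive integer such that
\begin{equation}\label{eq:m}
I(m)\ge2^{2s+r}(\kappa m)^{2p},
\end{equation}
and let $n=N-m$. Since $I(m)\ge2^{m/4}$, such an $m$ exists and $m=O(\log N)$. Moreover, $m>15$ because $q^m\ge I(m)\ge\kappa$. We assume that $N$ is large enough that $n\ge15$.

\subsection{The labeling function}

We use the hash function of~\cite{bui}. Identify the field $\mathbb F=\mathbb F_{2^s}$ with $\{0,1\}^s$ through a basis, and the symbols of $\Sigma_q$ with $q$ distinct elements of $\mathbb F$. For a \emph{seed} $\sigma=(\alpha,\beta)\in\mathbb F^2$ and $\bx\in\Sigma_q^n$, let
\[
f_\sigma(\bx)=\text{the first $r$ bits of }\ \beta\sum_{i=1}^nx_i\alpha^{i-1}.
\]
Call $\sigma$ \emph{good} for $\bx$ if $f_\sigma(\by)\ne f_\sigma(\bx)$ for all $\by\in B_{2p}(\bx)\setminus\{\bx\}$.

\begin{lemma}\label{lem:seeds}
For each $\bx\in\Sigma_q^n$, at least half of the $2^{2s}$ seeds are good.
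\end{lemma}

\begin{IEEEproof}
Fix $\by\ne\bx$ and choose $\sigma$ uniformly at random. The element $\delta=\sum_i(x_i-y_i)\alpha^{i-1}$ vanishes for fewer than $n$ values of $\alpha$. When $\delta\ne0$, the product $\beta\delta$ is uniform on $\mathbb F$. Hence $f_\sigma(\bx)=f_\sigma(\by)$ with probability at most $n2^{-s}+2^{-r}\le2^{1-r}\le1/(2\Delta)$. By~\eqref{eq:ball}, $\|B_{2p}(\bx)\|\le\Delta$, and the union bound completes the proof.
\end{IEEEproof}

\subsection{The auxiliary code}

The seed and the label are protected by a greedy code, which is short enough to be found by exhaustive search.

\begin{lemma}\label{lem:aux}
There is a map $\cE:\mathbb F^2\times\{0,1\}^r\to\ir_q(m)$ such that the balls $B_p(\cE(\sigma,h))$, for distinct pairs $(\sigma,h)$, are disjoint.
\end{lemma}

\begin{IEEEproof}
Repeatedly select the lexicographically first remaining string $\bt\in\ir_q(m)$ and discard $B_{2p}(\bt)$. By~\eqref{eq:ball} and~\eqref{eq:m}, at least $2^{2s+r}$ strings are selected, and their balls of radius $p$ are disjoint. Assign them to the pairs $(\sigma,h)$ in order.
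\end{IEEEproof}

\subsection{Code construction}

\begin{construction}\label{con:code}
For $\bx\in\ir_q(n)$, let $G(\bx)$ consist of the lexicographically first $2^{2s-1}$ seeds that are good for $\bx$. Define
\[
\cC_N=\bigl\{\bx\,\rev(\bt):\ \bx\in\ir_q(n),\ \sigma\in G(\bx),\ \bt=\cE(\sigma,f_\sigma(\bx))\bigr\}.
\]
\end{construction}

The codewords have length $N$ and need not be irreducible. Distinct pairs $(\bx,\sigma)$ give distinct codewords, so $\|\cC_N\|=2^{2s-1}I(n)$.

\begin{theorem}\label{thm:correct}
The code $\cC_N$ corrects any number of short duplications together with at most $p$ edits.
\end{theorem}

\begin{IEEEproof}
Let $\bw\in\cD^{\le p}(\bx\rev(\bt))$, where $\bt=\cE(\sigma,h)$ and $h=f_\sigma(\bx)$. Then $\rev(\bw)\in\cD^{\le p}(\bt\rev(\bx))$. Applying Theorem~\ref{thm:window} to both $\bw$ and $\rev(\bw)$ gives
\[
\pi_n(\bw)\in B_p(\bx),\qquad\pi_m(\rev(\bw))\in B_p(\bt).
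\]
By Lemma~\ref{lem:aux}, the second relation determines $(\sigma,h)$. By the first, $\bx\in B_p(\pi_n(\bw))\subseteq B_{2p}(\bx)$. Since $\sigma$ is good for $\bx$, the string $\bx$ is the only element $\by$ of $B_p(\pi_n(\bw))$ with $f_\sigma(\by)=h$.
\end{IEEEproof}

\subsection{The redundancy of the code}

\begin{theorem}\label{thm:redundancy}
The redundancy of $\cC_N$ exceeds that of $\cC^D_N$ by at most $2p\log_qN+O(\log\log N)$ symbols. The two codes have the same asymptotic rate.
\end{theorem}

\begin{IEEEproof}
By the minimality of $m$, we have $I(m)\le qI(m-1)\le q\,2^{2s+r}(\kappa m)^{2p}$. Lemma~\ref{lem:growth} and $2^r<8\Delta$ then give
\[
\frac{\|\cC^D_N\|}{\|\cC_N\|}\le\frac{8I(n)I(m)}{2^{2s-1}I(n)}\le16q\,2^r(\kappa m)^{2p}\le128q\,(\kappa^2Nm)^{2p}.
\]
Taking logarithms and using $m=O(\log N)$ proves the first claim. In the other direction, $\|\cC_N\|\le2^{2s}\|\cC^D_N\|$ with $s=O(\log N)$. So the rates differ by $O(N^{-1}\log N)$.
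\end{IEEEproof}

If only one good seed were kept for each $\bx$, the code would shrink by a factor $2^{2s-1}=O(N^{4p+2})$, and the coefficient $2p$ would become $6p+2\le8p$. Thus the bound of~\cite{tang} follows even without seed recycling.

\subsection{Time complexity}

\begin{theorem}\label{thm:time}
The code $\cC_N$ can be constructed and encoded in deterministic time polynomial in $N$. A received string $\bw$ can be decoded in deterministic time polynomial in $N+|\bw|$.
\end{theorem}

\begin{IEEEproof}
The numbers $2^s$, $q^m$, and $\Delta$ are polynomial in $N$, and balls of radius at most $2p$ can be listed in polynomial time from Definition~\ref{def:ball}. Hence exhaustive search finds, in polynomial time, the integer $m$, an irreducible polynomial defining $\mathbb F$, the table of $\cE$, and the set $G(\bx)$ for any given $\bx$.

A message is a pair $(i,j)$ with $1\le i\le I(n)$ and $1\le j\le2^{2s-1}$. The encoder takes the $i$th string $\bx$ of $\ir_q(n)$ in lexicographic order and the $j$th seed of $G(\bx)$. Converting between $i$ and $\bx$ is standard enumerative coding~\cite{cover,chee}, for which it suffices to know how many strings of $\ir_q(n)$ have a given irreducible prefix. This number depends only on the length of the prefix and on its last five symbols, so all such numbers can be computed by dynamic programming on a table with $O(n)$ entries.

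The decoder finds $R(\bw)$ with at most $|\bw|$ deduplications. It then searches the balls $B_p(\pi_m(\rev(\bw)))$ and $B_p(\pi_n(\bw))$ for $\bt$ and $\bx$, as in the proof of Theorem~\ref{thm:correct}. Finally, it computes the rank $i$ of $\bx$ in $\ir_q(n)$ and the rank $j$ of $\sigma$ in $G(\bx)$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

Every four consecutive positions of an irreducible string include one that no deduplication can remove, whatever is appended to the string. This fact confines the effect of an edit on the root and allows the data and its label to be read independently from the two ends of the root. Together with hashing and a greedy auxiliary code, it yields the theorem of~\cite{tang} for all $q\ge3$, with the coefficient $8p$ reduced to $2p$.

We have not tried to optimize the constants or the degree of the polynomial running time, and both are large. It would be interesting to remove the $O(\log\log N)$ term, as was done for binary edit channels in~\cite{gabrys}. Duplications of length $4$ or more remain outside the reach of the method, since roots are then no longer unique~\cite{jain}.

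\end{document}
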